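\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal C}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Short proofs of the vanishing cross-diffusion limit]{Short proofs of the
vanishing cross-diffusion limit in a Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J\"ungel, Leingang, and Wang showed that a Keller--Segel system with an extra
cross-diffusion term of size $\delta$ converges to the classical system as
$\delta\to0$. Simpler proofs of their two theorems are given. For the
parabolic-elliptic model with sublinear production, one level-set estimate bounds
the density independently of $\delta$ and of time, and one relative entropy estimate
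yields uniqueness of the limit and strong convergence with a rate. For linear and
superlinear production, the implicit function theorem replaces the higher-order
energy estimates and gives the conjectured rate $O(\delta)$. An example shows that
the $H^2$ error estimate cannot hold up to $t=0$ without a compatibility condition
on the data.
\end{abstract}

\maketitle


\section{Introduction}

The Keller--Segel equations \cite{KeSe70} model cells that move up the gradient of a
chemical which they produce themselves. Their solutions may blow up in finite time.
Hittmeir and J\"ungel \cite{HiJu11} found that an arbitrarily small cross-diffusion
term in the equation for the chemical prevents this in two dimensions, and a
nonlinear variant was treated in up to three dimensions in \cite{CHJ12}.
This note is about what happens when the extra term is switched off.

Let $\Omega\subset\R^d$ be a bounded domain with outer normal $\nu$, and write
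$Q_T=\Omega\times(0,T)$. The density $\rho_\delta$ and the concentration $c_\delta$
solve
\begin{gather}
  \pa_t\rho_\delta=\diver(\na\rho_\delta-\rho_\delta\na c_\delta),\quad
  \eps\pa_tc_\delta=\Delta c_\delta+\delta\Delta\rho_\delta-c_\delta+\rho_\delta^\alpha
  \quad\mbox{in }Q_T, \label{1.eq}\\
  \na\rho_\delta\cdot\nu=\na c_\delta\cdot\nu=0\quad\mbox{on }\pa\Omega,\qquad
  \rho_\delta(0)=\rho^0,\quad\eps c_\delta(0)=\eps c^0, \label{1.bic}
\end{gather}
where $\delta\ge0$, $\alpha>0$, and $\eps\in\{0,1\}$. For $\delta=0$ this is the
Keller--Segel system, and we write $(\rho,c)$ for its solution. By a
{\em bounded weak solution} we mean a pair in $L^2(0,T;H^1(\Omega))^2$ with
$0\le\rho_\delta\in L^\infty(Q_T)$ that attains the initial data and satisfies the
no-flux weak form of \eqref{1.eq} in $L^2(0,T;H^1(\Omega)')$. In particular,
$\pa_t\rho_\delta$ belongs to the latter space.

For $\delta=0$, solutions stay bounded if $\alpha<2/d$ \cite{LiTa16}, and this
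exponent is critical for a closely related model \cite{Win18}. The limit
$\delta\to0$ was established by J\"ungel, Leingang, and Wang \cite{JLW20} in two
theorems, of which we know no later proof. Our first result contains
\cite[Theorem~1]{JLW20} under the same hypotheses. The uniform bound and the rate
are additional.

\begin{theorem}[Parabolic-elliptic model]\label{thm.pe}
Let $d\in\{2,3\}$, $\pa\Omega\in C^{1,1}$, $\eps=0$, $0<\alpha<2/d$, and
$0\le\rho^0\in L^\infty(\Omega)$. There is a constant $K$, depending only on
$\Omega$, $\alpha$, and $\rho^0$, such that for all $\delta\ge0$ and $T>0$, problem
\eqref{1.eq}--\eqref{1.bic} has a bounded weak solution with
$$
  0\le\rho_\delta\le K,\qquad
  v_\delta:=c_\delta+\delta\rho_\delta\in L^\infty(0,T;W^{2,p}(\Omega))
  \quad\mbox{for all }p<\infty.
$$
For $\delta=0$, the bounded weak solution $(\rho,c)$ is unique, and
$\rho,c\in L^\infty(Q_T)$. For each finite $p\ge\max\{2,1/\alpha\}$, there is $C>0$
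such that for $0\le\delta\le1$,
\begin{equation}\label{1.rate1}
  \|\rho_\delta-\rho\|_{L^\infty(0,T;L^p(\Omega))}
  +\|\na(\rho_\delta-\rho)\|_{L^2(Q_T)}
  +\|v_\delta-c\|_{L^\infty(0,T;W^{2,p}(\Omega))}\le C\delta^{2/p}.
\end{equation}
\end{theorem}

As in \cite{HiJu11,JLW20}, we work with the equivalent system
\begin{equation}\label{1.rhov}
  \pa_t\rho_\delta=\diver\big((1+\delta\rho_\delta)\na\rho_\delta
  -\rho_\delta\na v_\delta\big),\quad
  -\Delta v_\delta+v_\delta=\delta\rho_\delta+\rho_\delta^\alpha.
\end{equation}
The proof in \cite{JLW20} uses a time discretization, an exponential change of
unknown, a fourth-order and a $4$-Laplace regularization, three successive entropy
estimates, two limit passages by compactness, and a cited $L^\infty$ bound. We only
cut off the coefficients at height $K$ and test with $(\rho_\delta-k)_+$ for
$k\ge K/2$. On these level sets the diffusivity is at least $D=1+\delta K/2$, while
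the production is at most $2DK^\alpha$. So $\delta$ enters only through the common
factor $D$. We obtain $\rho_\delta\le K/2+CK^{1+\alpha-2/d}$, and the cut-off is
never active if $K$ is large.

We then compare $\rho_\delta$ and $\rho$ directly by means of
\begin{equation}\label{1.E}
  E=\int_\Omega\frac{|\rho_\delta-\rho|^p}{(\rho_\delta+\rho)^{p-1}}\,dx,
\end{equation}
where the integrand is zero if both densities vanish. The weight compensates for
the failure of $s\mapsto s^\alpha$ to be Lipschitz at $s=0$. The same computation
gives the uniqueness of the limit, for which \cite{JLW20} refers to standard
estimates.

The ingredients have a long history. The iteration is that of De Giorgi and
Stampacchia \cite{Sta65}. Level-set test functions were used for chemotaxis in
\cite{JaLu92,Kow05,PeVa12}, and $L^\infty$ bounds for a parabolic-elliptic model
with fixed $\delta>0$ were proved in \cite{CHJ12}. The functional \eqref{1.E} is known
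in statistics as the Puri--Vincze divergence \cite{KOV91}, and its time derivative is
computed as in the general relative entropy method \cite{MMP05}.

The second result corresponds to \cite[Theorem~2]{JLW20}. The subscript $N$ on a
Sobolev space indicates the condition $\na u\cdot\nu=0$ on $\pa\Omega$.

\begin{theorem}[Optimal rate]\label{thm.pp}
Let $d\le3$, let $\pa\Omega$ be smooth, $\eps\in\{0,1\}$, and $\alpha=1$ or
$\alpha\ge2$. Let $\rho^0\ge0$ and $\eps c^0$ be H\"older continuous on
$\overline\Omega$. For small $T>0$, the problem with $\delta=0$ has a bounded weak
solution $(\rho,c)$ that is smooth on $\overline\Omega\times(0,T]$. For any $T$ with
this property, there is $\delta_0>0$ such that the following holds for
$0\le\delta\le\delta_0$.
\begin{itemize}
\item[(i)] Problem \eqref{1.eq}--\eqref{1.bic} has exactly one bounded weak solution,
and it is smooth on $\overline\Omega\times(0,T]$.
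\item[(ii)] For each $\tau\in(0,T)$, there is $C>0$, independent of $\delta$, with
\begin{equation}\label{1.rate2}
  \|(\rho_\delta-\rho,c_\delta-c)\|_{L^\infty(\tau,T;H^2(\Omega))}\le C\delta.
\end{equation}
\item[(iii)] If $\rho^0,\eps c^0\in H^2_N(\Omega)$, then \eqref{1.rate2} also holds
with $\tau=0$.
\end{itemize}
\end{theorem}

In \cite{JLW20}, the bound is $C\delta^{1-\lambda}$ for any $\lambda>0$, and the
exponent one is conjectured. It is optimal unless $\Delta\rho=0$, as one sees by
dividing the difference of the equations for $c_\delta$ and $c$ by $\delta$.

Two points in the comparison need care. First, the estimate is stated in
\cite{JLW20} with $\tau=0$ for all data in $W^{1,p}(\Omega)$, $p>d$, if $\eps=1$, and in
$C^{2+\gamma}(\overline\Omega)$ if $\eps=0$. {\em In this generality it is false}; see
Proposition~\ref{prop.layer}. Parts (i) and (ii) cover all these data. A condition
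like that in (iii) is implicit in the proof in \cite{JLW20}, whose constants involve
third derivatives of $(\rho,c)$ down to $t=0$. Second, no class of weak solutions is
specified in \cite[Theorem~2]{JLW20}, and the proof there deals with the local smooth
solutions. We show that every bounded weak solution is the smooth one, and we make no
claim about unbounded weak solutions.

The rate comes from the implicit function theorem at $\delta=0$. There the
concentration is obtained from the density with a gain of two derivatives, so the
linearized equation is a lower-order perturbation of the heat equation. One product
inequality and the linear Gronwall lemma then replace the three levels of energy
estimates and the nonlinear Gronwall lemma of \cite{JLW20}, for both values of
$\eps$ at once. Combining maximal regularity with the implicit function theorem is a
classical technique \cite{Ang90,PrSi16}. Related $H^2$ stability estimates for systems
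close to decoupled linear ones are due to Alasio, Bruna, and Capdeboscq \cite{ABC18}.

Sections \ref{sec.pe} and \ref{sec.pp} contain the proofs of the two theorems and can
be read independently. The counterexample is in Section \ref{sec.layer}. The Appendix
states the standard linear results that we use. No result of
\cite{CHJ12,HiJu11,JLW20} is needed.


\section{Proof of Theorem \ref{thm.pe}}\label{sec.pe}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $A=1-\Delta$ for the operator
with Neumann conditions. Let $m=\int_\Omega\rho^0dx$. We may assume that $m>0$, since
otherwise mass conservation makes every solution vanish. Let
$K\ge\max\{1,4\|\rho^0\|_\infty\}$; it will be fixed in Step 2. In Steps 1 and 2 we
drop the index $\delta$.

{\em Step 1: A truncated problem.}
Given $\widetilde\rho\in L^2(Q_T)$, set
$$
  r=\min\{\widetilde\rho_+,K\},\qquad v=A^{-1}(\delta r+r^\alpha)\ge0,
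$$
and let $\rho$ be the weak solution of the linear no-flux problem
\begin{equation}\label{2.trunc}
  \pa_t\rho=\diver\big((1+\delta r)\na\rho-r\na v\big),\qquad\rho(0)=\rho^0.
\end{equation}
Testing with $\rho$ gives
\begin{equation}\label{2.energy}
  \|\na\rho\|_{L^2(Q_T)}^2\le\|\rho^0\|_2^2+\|r\na v\|_{L^2(Q_T)}^2
  \le\|\rho^0\|_2^2+T|\Omega|K^2(\delta K+K^\alpha)^2,
\end{equation}
and the same bound for $\|\rho(t)\|_2^2$. Hence the range of
$\widetilde\rho\mapsto\rho$ is bounded in the space $W$ of Lemma \ref{lem.weak}, and it
is relatively compact in $L^2(Q_T)$. The map is also continuous. Indeed, if
$\widetilde\rho_n\to\widetilde\rho$ in $L^2(Q_T)$, then $r_n\to r$ boundedly in measure
and $\na v_n\to\na v$ in $L^2(Q_T)$. So every weak limit point of $(\rho_n)$ in $W$
solves \eqref{2.trunc}, which has only one solution.

Schauder's theorem provides a fixed point $\rho=\widetilde\rho$. Since $r=0$ where
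$\rho<0$, the test function $\min\{\rho,0\}$ shows that $\rho\ge0$. The test function
$1$ shows that $\int_\Omega\rho(t)dx=m$.

{\em Step 2: The truncation is inactive.}
For $k\ge K/2$, let
$$
  w=(\rho-k)_+,\qquad\mu(k)=\sup_{0\le t\le T}|\{\rho(t)>k\}|.
$$
Then $w(0)=0$ and $\mu(k)\le\mu_0:=2m/K\le|\Omega|/2$. We have $r\na w=\na G$ for
$G=\int_0^w\min\{k+s,K\}ds$, and $0\le G\le Kw$. With $D=1+\delta K/2$, the equation
for $v$ gives
$$
  \int_\Omega r\na v\cdot\na w\,dx=\int_\Omega(\delta r+r^\alpha-v)G\,dx
  \le(\delta K+K^\alpha)K\|w\|_1\le2DK^{1+\alpha}\|w\|_1.
$$
Moreover, $1+\delta r\ge D$ where $w>0$. We test \eqref{2.trunc} with $w$ and apply
the Cauchy--Schwarz inequality and \eqref{a.FK}. If $\mu(k)>0$, this yields
$$
  \frac12\frac{d}{dt}\|w\|_2^2
  \le D\big(2K^{1+\alpha}\|w\|_1-\|\na w\|_2^2\big)
  \le D\|w\|_2\bigg(2K^{1+\alpha}\mu(k)^{1/2}-\frac{\|w\|_2}{C_0\mu(k)^{2/d}}\bigg).
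$$
The right-hand side is negative whenever $\|w\|_2>L\mu(k)^{1/2+2/d}$, where
$L=2C_0K^{1+\alpha}$. So $\|w\|_2$ never exceeds this value, and Chebyshev's
inequality gives
\begin{equation}\label{2.stamp}
  (h-k)^2\mu(h)\le L^2\mu(k)^{1+4/d}\quad\mbox{for }h>k\ge K/2.
\end{equation}
This is trivially true if $\mu(k)=0$.

Set $\mu_n=4^{-n}\mu_0$, $k_0=K/2$, and $k_{n+1}=k_n+2L\mu_n^{2/d}$. By
\eqref{2.stamp} and induction, $\mu(k_n)\le\mu_n$ for all $n$. Therefore,
$$
  \rho\le\lim_{n\to\infty}k_n=\frac K2+C_1m^{2/d}K^{1+\alpha-2/d},
$$
where $C_1$ depends only on $\Omega$. As $\alpha<2/d$, we can fix $K$, independently of
$\delta$ and $T$, so that the right-hand side is at most $K$. Then $r=\rho$, and
$(\rho,v)$ solves \eqref{1.rhov}. Thus $(\rho,v-\delta\rho)$ is a bounded weak solution
of \eqref{1.eq}--\eqref{1.bic}. By Lemma~\ref{lem.ell}, $v$ is bounded in
$L^\infty(0,T;W^{2,p}(\Omega))$ for all $p<\infty$, uniformly for $\delta\le1$. In
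particular, $v$ and $\na v$ are bounded.

{\em Step 3: Uniqueness and convergence.}
Let $(\rho_\delta,v_\delta)$, $0\le\delta\le1$, be the solution just constructed, and
let $(\rho,c)$ be any bounded weak solution of the limit problem. The constants below
do not depend on $\delta$ or on the auxiliary parameter $\eta\in(0,1)$. The functions
$a=\rho_\delta+\eta$ and $b=\rho+\eta$ satisfy, in the no-flux weak sense,
\begin{align*}
  \pa_ta&=\diver J_a+\eta\Delta v_\delta,
  &J_a&=\na a-a\na v_\delta+\delta\rho_\delta\na\rho_\delta,\\
  \pa_tb&=\diver J_b+\eta\Delta c,
  &J_b&=\na b-b\na c.
\end{align*}
Here $\Delta v_\delta$ and $\Delta c$ are bounded, by their equations. Put
$$
  s=a+b,\quad u=\frac{a-b}{s}\in[-1,1],\quad\Phi(u)=|u|^p,\quad F(a,b)=s\Phi(u).
$$
The partial derivatives $F_a=\Phi+(1-u)\Phi'$ and $F_b=\Phi-(1+u)\Phi'$ are bounded by a
constant depending only on $p$, and
$$
  \na F_a=(1-u)\Phi''\na u,\qquad\na F_b=-(1+u)\Phi''\na u.
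$$
Since $(1-u)\na a-(1+u)\na b=s\na u$ and $(1-u)a=(1+u)b=2ab/s$, we have
$$
  (1-u)J_a-(1+u)J_b=s(\na u-\xi),\qquad
  \xi:=\frac{2ab}{s^2}\Big(\na(v_\delta-c)-\delta\frac{\rho_\delta}{a}\na\rho_\delta\Big).
$$
Note that $|\xi|\le|\na(v_\delta-c)|+\delta|\na\rho_\delta|$. The chain rule of Lemma
\ref{lem.weak} and the inequality $\na u\cdot(\xi-\na u)\le|\xi|^2/4$ give
\begin{align*}
  \frac{d}{dt}\int_\Omega s|u|^pdx
  &\le\int_\Omega s\Phi''(u)\na u\cdot(\xi-\na u)dx+C\eta
  \le C\int_\Omega s|u|^{p-2}|\xi|^2dx+C\eta\\
  &\le C\int_\Omega\big(s|u|^p+|\na(v_\delta-c)|^p+\delta^2|\na\rho_\delta|^2\big)dx+C\eta.
\end{align*}
In the last step we used Young's inequality, $|u|\le1$, and $s\le C$. We integrate in
time, use $u(0)=0$ and \eqref{2.energy}, and let $\eta\to0$. By dominated convergence,
the functional \eqref{1.E} satisfies
\begin{equation}\label{2.E}
  E(t)\le C\int_0^t\big(E+\|\na(v_\delta-c)\|_p^p\big)dt'+C\delta^2.
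\end{equation}

For $x>y\ge0$, we have
$x^\alpha-y^\alpha\le x^{\alpha-1}(x-y)\le2(x+y)^{\alpha-1}(x-y)$, because $\alpha<1$.
Since $\alpha p\ge1$ and the densities are bounded, it follows that
$$
  \|\rho_\delta^\alpha-\rho^\alpha\|_p^p
  \le2^p\int_\Omega(\rho_\delta+\rho)^{\alpha p-1}
  \frac{|\rho_\delta-\rho|^p}{(\rho_\delta+\rho)^{p-1}}dx\le CE.
$$
Also $\|\rho_\delta-\rho\|_p^p\le CE$. Lemma \ref{lem.ell}, applied to
$A(v_\delta-c)=\delta\rho_\delta+\rho_\delta^\alpha-\rho^\alpha$, gives
$$
  \|v_\delta-c\|_{W^{2,p}(\Omega)}^p\le C(E+\delta^2).
$$
Now \eqref{2.E} and Gronwall's lemma imply that $E\le C\delta^2$ on $[0,T]$. For
$\delta=0$, this is the uniqueness statement. For $\delta>0$, it bounds the first and
third terms in \eqref{1.rate1}. Finally, testing the difference of the density
equations with $\rho_\delta-\rho$ yields
$$
  \|\na(\rho_\delta-\rho)\|_{L^2(Q_T)}
  \le\|(\rho_\delta-\rho)\na v_\delta+\rho\na(v_\delta-c)
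  -\delta\rho_\delta\na\rho_\delta\|_{L^2(Q_T)}\le C\delta^{2/p}.
$$
Theorem \ref{thm.pe} is proved. \qed


\section{Proof of Theorem \ref{thm.pp}}\label{sec.pp}

Let $f(s)=s$ if $\alpha=1$ and $f(s)=|s|^\alpha$ if $\alpha\ge2$, so that
$f\in C^2(\R)$. We replace $\rho_\delta^\alpha$ by $f(\rho_\delta)$ and keep the
notation $A=1-\Delta$. Steps 1--3 give existence and the rate; Steps 4 and 5 give
uniqueness and smoothness.

{\em Step 1: Function spaces.}
Let $\gamma\in(0,1)$ be a H\"older exponent of the data. The argument applies to each of
the following two choices of spaces on $\Omega$:
$$
\begin{array}{llllll}
  \mbox{(H)}&E_0=H^1,&E_1=H^3_N,&B=H^2_N,&q=2,&\kappa=0;\\[2pt]
  \mbox{(L)}&E_0=L^q,&E_1=W^{2,q}_N,&B=W^{2d/q,q},&q>\max\{2d/\gamma,d+2\},&\kappa=q-1-d.
\end{array}
$$
The data always belong to $B$ in case (L), and they do so in case (H) under the
hypothesis of (iii). In both cases, $B\hookrightarrow C^0(\overline\Omega)$. Write
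$L^q_\kappa(E)=L^q((0,T),t^\kappa dt;E)$ and
$$
  Y=L^q_\kappa(E_0),\quad Z=L^q_\kappa(E_1)\cap C^0([0,T];B),\quad
  X=\{u\in Z:\pa_tu\in Y\}.
$$
By Lemma \ref{lem.mr}, $u\mapsto(\pa_tu+Au,u(0))$ is an isomorphism from $X$ onto
$Y\times B$. We need three elementary facts.

First, for every $\eta>0$,
\begin{equation}\label{3.prod}
  \|\diver(z\na g)\|_{E_0}\le\eta\|z\|_{E_1}\|g\|_B+C_\eta\|z\|_B\|g\|_{E_1}.
\end{equation}
In case (H), this holds because $H^2(\Omega)$ is an algebra. In case (L), it follows
from $\|z\Delta g\|_q\le\|z\|_\infty\|\Delta g\|_q$ and the Gagliardo--Nirenberg
inequality $\|\na z\|_{2q}^2\le C\|z\|_\infty\|z\|_{W^{2,q}}$, used for $z$ and for $g$.
Thus $(z,g)\mapsto\diver(z\na g)$ is a bounded bilinear map $Z\times Z\to Y$.

Second, $\rho\mapsto f'(\rho)$ is continuous from $B$ to $E_0$, and multiplication is
bounded from $E_0\times B$ to $E_0$. Hence $\rho\mapsto f(\rho)$ is a $C^1$ map from
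$C^0([0,T];B)$ to $C^0([0,T];E_0)$.

Third,
\begin{equation}\label{3.grad}
  \na u\in L^2(0,T;L^\infty(\Omega))\quad\mbox{for all }u\in Z.
\end{equation}
In case (H), this is Sobolev's embedding. In case (L), we use
$\|\na u\|_\infty^2\le C\|u\|_{C^{d/q}}\|u\|_{C^{2-d/q}}\le C\|u\|_B\|u\|_{E_1}$ and
the inclusion $L^q_\kappa\subset L^1$, which holds since $\kappa<q-1$.

For $(\delta,\rho)\in\R\times X$, let $c[\delta,\rho]$ be the solution of
$$
  \eps\pa_tc+Ac=\delta\Delta\rho+f(\rho),\qquad\eps c(0)=\eps c^0.
$$
If $\eps=1$, it lies in $X$. If $\eps=0$, it equals
$A^{-1}(\delta\rho+f(\rho))-\delta\rho$. In either case,
$(\delta,\rho)\mapsto c[\delta,\rho]$ is a $C^1$ map into $Z$. Therefore,
$$
  \mathcal F(\delta,\rho)=\big(\pa_t\rho-\Delta\rho+\diver(\rho\na c[\delta,\rho]),\,
  \rho(0)\big)
$$
is a $C^1$ map $\R\times X\to Y\times B$, and we have to solve
$\mathcal F(\delta,\rho)=(0,\rho^0)$.

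Every solution of this equation gives a bounded weak solution of
\eqref{1.eq}--\eqref{1.bic}. Indeed, \eqref{3.grad} provides the required integrability.
Testing with $w=\min\{\rho,0\}$ gives
$\frac{d}{dt}\|w\|_2^2\le\frac12\|\na c\|_\infty^2\|w\|_2^2$, and so $\rho\ge0$.

{\em Step 2: The linearization at $\delta=0$.}
We claim that $D_\rho\mathcal F(0,\rho):X\to Y\times B$ is invertible for every
$\rho\in X$. With $c=c[0,\rho]$, this operator is $\mathcal L_1$, where
\begin{gather*}
  \mathcal L_\theta z=(\pa_tz+Az+\theta Pz,\,z(0)),\qquad
  Pz=\diver(z\na c+\rho\na g)-z,\\
  \eps\pa_tg+Ag=f'(\rho)z,\qquad\eps g(0)=0.
\end{gather*}
Let $N(t)$ be the norm of $z$ in the space $X$ over the interval $(0,t)$. Then
$\|f'(\rho)z(t)\|_{E_0}\le C\|z(t)\|_B\le CN(t)$. Lemma \ref{lem.mr} if $\eps=1$, or
Lemma \ref{lem.ell} if $\eps=0$, gives
$$
  \|g(t)\|_B\le CN(t),\qquad
  \int_0^t\|g\|_{E_1}^qs^\kappa ds\le C\int_0^tN(s)^qs^\kappa ds.
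$$
By \eqref{3.prod}, at almost every time,
$$
  \|Pz\|_{E_0}\le C\eta\|z\|_{E_1}
  +C_\eta\big(1+\|c\|_{E_1}+\|\rho\|_{E_1}\big)N+C\|g\|_{E_1}.
$$
We apply Lemma \ref{lem.mr} to $z$ on $(0,t)$ and absorb the first term by choosing
$\eta$ small. For $0\le\theta\le1$, we obtain
$$
  N(t)^q\le C\|\mathcal L_\theta z\|_{Y\times B}^q
  +C\int_0^t\big(1+\|c\|_{E_1}^q+\|\rho\|_{E_1}^q\big)s^\kappa N(s)^qds.
$$
The factor in front of $N(s)^q$ is integrable. Gronwall's lemma gives
$\|z\|_X\le C\|\mathcal L_\theta z\|_{Y\times B}$, uniformly in $\theta$. Since
$\mathcal L_0$ is invertible, so is $\mathcal L_1$, by the method of continuity.

{\em Step 3: Existence and rate.}
Local existence for $\delta=0$ follows by a familiar device; cf.\ \cite{Ham75}. On the
time interval $(0,1)$, write $\mathcal F(0,e^{-tA}\rho^0)=(h,\rho^0)$. By Step 2 and
the inverse function theorem, the range of $\mathcal F(0,\cdot)$ is open. So it
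contains $(h\,1_{\{t>T_0\}},\rho^0)$ for some small $T_0>0$. The values of $c[0,\rho]$
up to time $T_0$ depend only on those of $\rho$ up to time $T_0$. Hence a preimage
solves the limit problem on $(0,T_0)$.

Now let $T$ be any time for which $\mathcal F(0,\rho)=(0,\rho^0)$ has a solution
$\rho\in X$. By Step 2 and the implicit function theorem, there are $\delta_0>0$ and a
$C^1$ curve $[0,\delta_0]\ni\delta\mapsto\rho_\delta\in X$, starting at $\rho$, with
$\mathcal F(\delta,\rho_\delta)=(0,\rho^0)$. With $c_\delta=c[\delta,\rho_\delta]$, we
get
\begin{equation}\label{3.rate}
  \|\rho_\delta-\rho\|_X+\|c_\delta-c\|_Z+\eps\|\pa_t(c_\delta-c)\|_Y\le C\delta.
\end{equation}
In case (H), this contains \eqref{1.rate2} with $\tau=0$. We decrease $\delta_0$ so
that $\delta\rho_\delta\le1/2$.

{\em Step 4: Uniqueness.}
We use a relative entropy, as is usual for cross-diffusion systems \cite{ChJu19}.
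Let $(\widetilde\rho,\widetilde c)$ be any bounded weak solution with the same $\delta$
and the same data. Then $z=\widetilde\rho-\rho_\delta$ and $g=\widetilde c-c_\delta$
solve
$$
  \pa_tz=\diver(\na z-z\na c_\delta-\widetilde\rho\na g),\qquad
  \eps\pa_tg+Ag=\delta\Delta z+f(\widetilde\rho)-f(\rho_\delta).
$$
Put $y=1+\delta z$, so that $y\ge1-\delta\rho_\delta\ge1/2$. Define $\phi$ by
$\phi''(z)=1/(1+\delta z)$ and $\phi(0)=\phi'(0)=0$. Since $z$ is bounded,
$z^2\le C\phi(z)$. Testing with $\phi'(z)$ and $\Lambda g$, for a constant $\Lambda>0$,
we find
\begin{align*}
  \frac{d}{dt}&\int_\Omega\Big(\phi(z)+\frac{\eps\Lambda}{2}g^2\Big)dx
  +\int_\Omega\Big(\frac{|\na z|^2}{y}+\Lambda|\na g|^2+\Lambda g^2\Big)dx\\
  &=\int_\Omega\Big(\Big(\frac{\widetilde\rho}{y}-\Lambda\delta\Big)\na z\cdot\na g
  +\frac zy\na c_\delta\cdot\na z
  +\Lambda\big(f(\widetilde\rho)-f(\rho_\delta)\big)g\Big)dx.
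\end{align*}
We can choose $\Lambda$ so that $|\widetilde\rho/y-\Lambda\delta|\le\sqrt{\Lambda/y}$.
For $\delta=0$, take $\Lambda=1+\|\widetilde\rho\|_{L^\infty(Q_T)}^2$. For $\delta>0$,
take $\Lambda=\delta^{-2}$; then the left-hand side equals
$(1-\delta\rho_\delta)/(\delta y)$, and $1-\delta\rho_\delta\le\min\{1,y\}\le\sqrt y$.
Young's inequality now gives
$$
  \frac{d}{dt}\int_\Omega\Big(\phi(z)+\frac{\eps\Lambda}{2}g^2\Big)dx
  \le C\big(1+\|\na c_\delta\|_\infty^2\big)\int_\Omega\phi(z)dx.
$$
By \eqref{3.grad} and Gronwall's lemma, $z=0$, and then also $g=0$.

{\em Step 5: Regularity for positive times.}
We work in case (L). Let $\HH^l_\tau=C^{l,l/2}(\overline\Omega\times[\tau,T])$ and
$\beta=1-(d+2)/q\in(0,1)$. The weight $t^\kappa$ plays no role away from $t=0$. So the
parabolic Sobolev embedding gives $X\hookrightarrow\HH^{1+\beta}_\tau$ for all
$\tau>0$. We write the problem as $\pa_tu_\delta-M_\delta\Delta u_\delta=R_\delta$ with
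Neumann conditions. If $\eps=1$, then
$$
  u_\delta=\begin{pmatrix}\rho_\delta\\c_\delta\end{pmatrix},\quad
  M_\delta=\begin{pmatrix}1&-\rho_\delta\\\delta&1\end{pmatrix},\quad
  R_\delta=\begin{pmatrix}-\na\rho_\delta\cdot\na c_\delta\\
  f(\rho_\delta)-c_\delta\end{pmatrix}.
$$
If $\eps=0$, then
$$
  u_\delta=\rho_\delta,\quad M_\delta=1+\delta\rho_\delta,\quad
  R_\delta=\rho_\delta(f(\rho_\delta)-c_\delta)-\na\rho_\delta\cdot\na c_\delta,
$$
where $c_\delta=A^{-1}(\delta\rho_\delta+f(\rho_\delta))-\delta\rho_\delta$. By elliptic
regularity, $A^{-1}$ and $\na A^{-1}$ are bounded on $\HH^l_\tau$ for noninteger $l>0$.

In both cases, the eigenvalues of $M_\delta$ have real part at least one, and
$M_\delta,R_\delta\in\HH^\beta_\tau$ for all $\tau>0$. Lemma \ref{lem.sch} gives
$u_\delta\in\HH^{2+\beta}_\tau$ for all $\tau>0$. Mass conservation, the strong maximum
principle, and Hopf's lemma, applied to the first equation in \eqref{1.eq}, show that
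either $\rho_\delta\equiv0$ or $\rho_\delta>0$ on $\overline\Omega\times(0,T]$. Thus
$u_\delta\in\HH^{l+1}_\tau$ implies $M_\delta,R_\delta\in\HH^l_\tau$ for every
noninteger $l>0$. Iterating Lemma \ref{lem.sch}, we see that $(\rho_\delta,c_\delta)$ is
smooth on $\overline\Omega\times(0,T]$.

The difference $w=u_\delta-u_0$ solves
$$
  \pa_tw-M_\delta\Delta w=(M_\delta-M_0)\Delta u_0+R_\delta-R_0.
$$
By \eqref{3.rate}, both $w$ and the right-hand side are $O(\delta)$ in
$\HH^\beta_{\tau/2}$. The family $(M_\delta)_{0\le\delta\le\delta_0}$ is compact in this
space, since it is a continuous curve. Lemma \ref{lem.sch} therefore gives
$w=O(\delta)$ in $\HH^{2+\beta}_\tau$. Together with the formula for $c_\delta$ when
$\eps=0$, this proves \eqref{1.rate2} for $\tau>0$.

{\em Step 6: Conclusion.}
Steps 3 and 5 give a local solution of the limit problem that is smooth for $t>0$.
Conversely, let $(\rho,c)$ be a bounded weak solution that is smooth on
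$\overline\Omega\times(0,T]$. By Step 4, it agrees near $t=0$ with the local solution of
Step 3. Hence $\rho\in X$ on the whole interval $(0,T)$, in each of the cases (H) and
(L) for which the data lie in $B$. Now case (L) yields (i) and (ii). Case (H) yields
(iii), because the two constructions give the same solution by Step 4. \qed


\section{The initial layer}\label{sec.layer}

The following data satisfy the hypotheses of \cite[Theorem~2]{JLW20} for both values of
$\eps$. They show that a compatibility condition is needed in Theorem
\ref{thm.pp}\,(iii). This section is not used in the proofs above.

\begin{proposition}\label{prop.layer}
In Theorem \ref{thm.pp}, let $c^0=0$, and let $\rho^0\in C^\infty(\overline\Omega)$ be
positive with $\na\rho^0\cdot\nu\not\equiv0$ on $\pa\Omega$. Then, for all
$0<\delta\le\delta_0$ and $0<T'\le T$,
$$
  (\rho_\delta-\rho,c_\delta-c)\notin L^\infty(0,T';H^2(\Omega))^2.
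$$
\end{proposition}

\begin{proof}
We may take $T'=T$. Assume the contrary, and set $g=c_\delta-c$.

If $\eps=0$, then $\delta\Delta\rho_\delta=Ag-f(\rho_\delta)+f(\rho)$ is bounded in
$L^2(\Omega)$. So $\rho_\delta(t)$ is bounded in $H^2_N(\Omega)$ as $t\to0$. Its limit
$\rho^0$ then belongs to $H^2_N(\Omega)$, a contradiction.

Let $\eps=1$. Put $U=e^{-tA}\rho^0$, $\mathcal Y=L^8(0,T;L^2(\Omega))$, and
$\mathcal X=L^8(0,T;H^2_N(\Omega))\cap W^{1,8}(0,T;L^2(\Omega))$. We use Lemma
\ref{lem.mr} repeatedly. As $f(\rho)$ is bounded and $c^0=0$, we have
$c\in W^{2,1}_r(Q_T)$ for all $r<\infty$, and so $\na c$ is bounded. Hence
$$
  h:=(\pa_t+A)\rho=\rho-\na\rho\cdot\na c-\rho\Delta c
$$
lies in $L^2(Q_T)$. This gives $\rho\in L^\infty(0,T;H^1(\Omega))$, then
$h\in\mathcal Y$, and finally $\rho-U\in\mathcal X$. By our assumption,
$\Delta(\rho_\delta-U)\in\mathcal Y$.

The function $V=g+\delta tAU$ vanishes at $t=0$ and satisfies
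$$
  (\pa_t+A)V=\delta\Delta(\rho_\delta-U)+\delta U+f(\rho_\delta)-f(\rho)\in\mathcal Y.
$$
Thus $V\in\mathcal X$, and $\delta tA^2U=AV-Ag\in\mathcal Y$. Since
$AU(t)=AU(T)+\int_t^TA^2U(s)ds$, Hardy's inequality
$\|\int_t^T\psi(s)s^{-1}ds\|_{L^8(0,T)}\le8\|\psi\|_{L^8(0,T)}$ gives $AU\in\mathcal Y$.
Hence $U\in\mathcal X\hookrightarrow C^0([0,T];H^{5/3}(\Omega))$. The normal derivative
is continuous on $H^{5/3}(\Omega)$, so $\na\rho^0\cdot\nu=0$, again a contradiction.
\end{proof}


\begin{appendix}
\section{Standard tools}

Below, $\Omega$ is a bounded domain with $\pa\Omega\in C^{1,1}$. In the last two lemmas
the boundary is smooth.

\begin{lemma}[Weak solutions]\label{lem.weak}
The space $W=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ embeds continuously into
$C^0([0,T];L^2(\Omega))$ and compactly into $L^2(Q_T)$. If $1\le a\in L^\infty(Q_T)$,
$J\in L^2(Q_T)^d$, and $u^0\in L^2(\Omega)$, the no-flux problem
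$\pa_tu=\diver(a\na u+J)$, $u(0)=u^0$ has a unique solution in $W$. If $u\in W^n$ takes
values in a closed convex set on which $F$ is $C^1$ with Lipschitz gradient, then
$\int_\Omega F(u)dx$ is absolutely continuous in time with derivative
$\langle\pa_tu,DF(u)\rangle$.
\end{lemma}

The first two statements are the theorems of Lions and Aubin--Lions
\cite{LiMa72,Sim87}. For the chain rule, reflect and mollify $u$ in time. The
approximations $u_j$ stay in the convex set, $\pa_tu_j$ converges strongly, and
$DF(u_j)$ converges weakly in $L^2(0,T;H^1(\Omega))$.

\begin{lemma}[Elliptic estimates]\label{lem.ell}
The operator $A^{-1}$ preserves nonnegativity and maps $L^p(\Omega)$ boundedly into
$W^{2,p}_N(\Omega)$ for $1<p<\infty$. For smooth $\pa\Omega$, it maps $H^1(\Omega)$
boundedly into $H^3_N(\Omega)$. If $d\ge2$, there is $C_0=C_0(\Omega)$ such that
\begin{equation}\label{a.FK}
  \|w\|_2^2\le C_0|\{w\ne0\}|^{2/d}\|\na w\|_2^2
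  \quad\mbox{for }w\in H^1(\Omega)\mbox{ with }|\{w\ne0\}|\le|\Omega|/2.
\end{equation}
\end{lemma}

For the mapping properties, see \cite[Chapter~2]{Gri85}. To prove \eqref{a.FK}, note
that the mean value $\bar w$ satisfies $\|\bar w\|_2\le2^{-1/2}\|w\|_2$. The
Sobolev--Poincar\'e and H\"older inequalities give
$\|w-\bar w\|_2\le C\|\na w\|_{2d/(d+2)}\le C|\{w\ne0\}|^{1/d}\|\na w\|_2$.

\begin{lemma}[Maximal regularity for the heat equation]\label{lem.mr}
Let $(E_0,E_1)$ be $(H^1,H^3_N)$ or $(L^r,W^{2,r}_N)$ with $1<r<\infty$. Let
$1<q<\infty$, $0\le\kappa<q-1$, and $B=(E_0,E_1)_{1-(1+\kappa)/q,\,q}$. For
$h\in L^q_\kappa(E_0)$ and $u^0\in B$, the problem $\pa_tu+Au=h$, $u(0)=u^0$ has a
unique solution with
$$
  \|\pa_tu\|_{L^q_\kappa(E_0)}+\|u\|_{L^q_\kappa(E_1)}+\|u\|_{C^0([0,T];B)}
  \le C\big(\|h\|_{L^q_\kappa(E_0)}+\|u^0\|_B\big).
$$
The same constant works on every interval $(0,t)$ with $t\le T$.
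\end{lemma}

See \cite{PrSi04} and \cite[Chapters 3 and 6]{PrSi16}. For the last sentence, extend
$h$ by zero. In cases (H) and (L), the real interpolation space $B$ is the one listed in
Section \ref{sec.pp}; no boundary condition appears in case (L) because $2d/q<1$.
Case (H) also follows directly from the eigenfunction expansion of $A$.

\begin{lemma}[Linear Schauder estimate]\label{lem.sch}
Let $l>0$ be noninteger, $q>d+2$, and $0<\sigma<\tau<T$. Let $M\in\HH^l_\sigma$ be a
square matrix whose eigenvalues have real part at least one, and let
$R\in\HH^l_\sigma$. If $u\in W^{2,1}_q(\Omega\times(\sigma,T))\cap\HH^l_\sigma$ solves
$\pa_tu-M\Delta u=R$ with $\na u\cdot\nu=0$, then
$$
  \|u\|_{\HH^{l+2}_\tau}\le C\big(\|R\|_{\HH^l_\sigma}+\|u\|_{\HH^l_\sigma}\big).
$$
The constant is uniform for $M$ in compact subsets of $\HH^l_\sigma$.
\end{lemma}

This is Solonnikov's theorem on unique solvability in H\"older and Sobolev spaces
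\cite{Sol65}, \cite[Chapter~VII, \S10]{LSU68}, applied to $u$ times a cut-off function
in time. The system is parabolic in the sense of Petrovskii. The Neumann condition is
complementing because $|\xi|^2+\lambda M^{-1}$ has no eigenvalue in $(-\infty,0]$ when
$\operatorname{Re}\lambda\ge0$ and $(\lambda,\xi)\ne0$. The estimate is stable under
small perturbations of $M$ in $\HH^l_\sigma$, which gives the uniformity.

\end{appendix}


\begin{thebibliography}{99}

\bibitem{ABC18} L.~Alasio, M.~Bruna, and Y.~Capdeboscq. Stability estimates for systems
with small cross-diffusion. {\em ESAIM Math. Model. Numer. Anal.} 52 (2018), 1109--1135.

\bibitem{Ang90} S.~Angenent. Nonlinear analytic semiflows. {\em Proc. Roy. Soc. Edinburgh
Sect. A} 115 (1990), 91--107.

\bibitem{CHJ12} J.~A.~Carrillo, S.~Hittmeir, and A.~J\"ungel. Cross diffusion and
nonlinear diffusion preventing blow up in the Keller--Segel model. {\em Math. Models
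Methods Appl. Sci.} 22 (2012), 1250041.

\bibitem{ChJu19} X.~Chen and A.~J\"ungel. Weak-strong uniqueness of renormalized
solutions to reaction-cross-diffusion systems. {\em Math. Models Methods Appl. Sci.} 29
(2019), 237--270.

\bibitem{Gri85} P.~Grisvard. {\em Elliptic Problems in Nonsmooth Domains}. Pitman,
Boston, 1985.

\bibitem{Ham75} R.~Hamilton. {\em Harmonic Maps of Manifolds with Boundary}. Lecture
Notes in Math. 471. Springer, Berlin, 1975.

\bibitem{HiJu11} S.~Hittmeir and A.~J\"ungel. Cross diffusion preventing blow-up in the
two-dimensional Keller--Segel model. {\em SIAM J. Math. Anal.} 43 (2011), 997--1022.
Corrigendum by M.~Braukhoff, X.~Chen, and A.~J\"ungel, ibid.\ 52 (2020), 2198--2200.

\bibitem{JaLu92} W.~J\"ager and S.~Luckhaus. On explosions of solutions to a system of
partial differential equations modelling chemotaxis. {\em Trans. Amer. Math. Soc.} 329
(1992), 819--824.

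\bibitem{JLW20} A.~J\"ungel, O.~Leingang, and S.~Wang. Vanishing cross-diffusion limit in
a Keller--Segel system with additional cross-diffusion. {\em Nonlinear Anal.} 192 (2020),
111698. Our comparisons refer to the preprint arXiv:1907.11387.

\bibitem{KOV91} P.~Kafka, F.~\"Osterreicher, and I.~Vincze. On powers of $f$-divergences
defining a distance. {\em Studia Sci. Math. Hungar.} 26 (1991).

\bibitem{KeSe70} E.~Keller and L.~Segel. Initiation of slime mold aggregation viewed as
an instability. {\em J. Theor. Biol.} 26 (1970), 399--415.

\bibitem{Kow05} R.~Kowalczyk. Preventing blow-up in a chemotaxis model. {\em J. Math.
Anal. Appl.} 305 (2005), 566--588.

\bibitem{LSU68} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva.
{\em Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., Providence,
1968.

\bibitem{LiMa72} J.-L.~Lions and E.~Magenes. {\em Non-Homogeneous Boundary Value Problems
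and Applications}, Vol.~I. Springer, Berlin, 1972.

\bibitem{LiTa16} D.~Liu and Y.~Tao. Boundedness in a chemotaxis system with nonlinear
signal production. {\em Appl. Math. J. Chinese Univ. Ser. B} 31 (2016), 379--388.

\bibitem{MMP05} P.~Michel, S.~Mischler, and B.~Perthame. General relative entropy
inequality: an illustration on growth models. {\em J. Math. Pures Appl.} 84 (2005),
1235--1260.

\bibitem{PeVa12} B.~Perthame and A.~Vasseur. Regularization in Keller--Segel type systems
and the De Giorgi method. {\em Commun. Math. Sci.} 10 (2012), 463--476.

\bibitem{PrSi04} J.~Pr\"uss and G.~Simonett. Maximal regularity for evolution equations
in weighted $L_p$-spaces. {\em Arch. Math.} 82 (2004), 415--431.

\bibitem{PrSi16} J.~Pr\"uss and G.~Simonett. {\em Moving Interfaces and Quasilinear
Parabolic Evolution Equations}. Birkh\"auser, Cham, 2016.

\bibitem{Sim87} J.~Simon. Compact sets in the space $L^p(0,T;B)$. {\em Ann. Mat. Pura
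Appl.} 146 (1987), 65--96.

\bibitem{Sol65} V.~A.~Solonnikov. On boundary value problems for linear parabolic systems
of differential equations of general form. {\em Trudy Mat. Inst. Steklov} 83 (1965),
3--163.

\bibitem{Sta65} G.~Stampacchia. Le probl\`eme de Dirichlet pour les \'equations
elliptiques du second ordre \`a coefficients discontinus. {\em Ann. Inst. Fourier} 15
(1965), 189--257.

\bibitem{Win18} M.~Winkler. A critical blow-up exponent in a chemotaxis system with
nonlinear signal production. {\em Nonlinearity} 31 (2018), 2031--2056.

\end{thebibliography}

\end{document}
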